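\documentclass[10pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\soc}{\mathfrak{s}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UM}{\mathrm{Um}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\iso}{\mathrm{iso}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Unimodular graphs and extremal dot product counts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C50, 05B25, 11T24}

\begin{abstract}
We find the optimal constant in the estimate for the number of solutions to $a\cdot b=1$ in two subsets of $R^n$, where $R$ is any finite local ring. We also show that the spectral bound for point-hyperplane incidences is asymptotically attained, with either sign, over every finite field, in every dimension, and for every pair of sizes at which the main term dominates. Along the way we compute the spectrum of the unimodular graphs over all finite commutative rings. As an application, we obtain the second term of the isoperimetric constant in the cases left open by Nica.
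\end{abstract}
\maketitle

\section{Introduction}
\subsection{Dot products over finite local rings}
Eigenvalues limit how far the number of solutions to a dot product equation can stray from its expected value. Our aim is to find out how far it does stray, when the variables range over two sets of prescribed sizes.

Rings are commutative and unital. Let $R$ be a finite local ring with maximal ideal $\mm$, whose residue field $F$ has $q$ elements; $q$ may be even. For $n\geq 2$, $r\in R$ and $A,B\subseteq R^n$, put
\begin{align*}
N_r(A,B)=\big|\{(a,b)\in A\times B: a\cdot b=r\}\big|,\qquad \delta(A)=|A|/|R|^n.
\end{align*}

\begin{thm}\label{thm: upper}
Let $c_q=1-1/(q+\sqrt q)$. Then
\begin{align*}
\big|N_1(A,B)-|R|^{-1}|A||B|\big|\leq c_q\: |R|^{n-1}q^{-(n-1)/2}\sqrt{|A||B|}.
\end{align*}
\end{thm}

Nica \cite{Nica} proved this with $1$ in place of $c_q$, for valuation rings with $q$ odd, improving on \cite{HIKR, CIP}. The gain in the constant is modest. Its interest is that nothing more can be gained, over any ring.

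\begin{thm}\label{thm: lower}
For each $\e>0$ there is a constant $C$, independent of $R$ and $n$, with the following property. Let $s,t$ be positive integers with $s,t\leq |R|^n/C$ and $st\geq Cq^{-(n-1)}|R|^{2n}$. Then, for either choice of sign, there are $A,B\subseteq R^n$ with $|A|=s$, $|B|=t$ and
\begin{align*}
\pm\big(N_1(A,B)-|R|^{-1}st\big)\geq (1-\e)\: c_q\: |R|^{n-1}q^{-(n-1)/2}\sqrt{st}.
\end{align*}
\end{thm}

As $N_1\geq 0$, the lower bound on $st$ is necessary up to the value of $C$. For the other values of $r$ we obtain the following.

\begin{cor}\label{cor: all r}
If $\delta(A)\:\delta(B)\geq q^{-(n-2)}$, then $N_r(A,B)>0$ for every $r\in R$.
\end{cor}

For a valuation ring of size $q^\ell$, the threshold in \cite{Nica} is $q^{-(n-2\ell)}$.

\subsection{Points and hyperplanes}
Let $R^{n,u}$ be the set of unimodular $n$-tuples, those whose entries generate the unit ideal. Following \cite{Nica}, $\UM(R^n)$ is the bipartite graph on two copies of $R^{n,u}$ defined by $a\cdot b=1$. For $n\geq 3$, $\UM_0(R^n)$ is the bipartite graph on two copies of $R^{n,u}/R^\times$ defined by $a\cdot b=0$.

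Over a field, $\UM_0(F^n)$ is the point-hyperplane incidence graph. It has half-size $m=(q^n-1)/(q-1)$ and degree $d=(q^{n-1}-1)/(q-1)$. Write $s^*=s(1-s/m)$. The number of incidences between a set $A$ of $s$ points and a set $B$ of $t$ hyperplanes satisfies
\begin{align}\label{eq: mixing}
\Big|e(A,B)-\frac{d}{m}\:st\Big|\leq q^{n/2-1}\sqrt{s^*t^*}.
\end{align}
This is the bound of Haemers \cite{Hae}, also known through Alon-Chung \cite{AC} and Vinh \cite{Vinh}. Our main result is its converse.

\begin{thm}\label{thm: main}
For each $\e>0$ there is a constant $C$, independent of $q$ and $n\geq 3$, with the following property. Let $0<s,t<m$ be integers with $s^*t^*\geq Cq^n$. Then, for either choice of sign, there are $s$ points and $t$ hyperplanes satisfying
\begin{align*}
\pm\Big(e(A,B)-\frac{d}{m}\:st\Big)\geq (1-\e)\: q^{n/2-1}\sqrt{s^*t^*}.
\end{align*}
\end{thm}

Again the range is optimal up to the value of $C$: for $s,t\leq m/2$, the negative sign forces $st\gg q^n$. In a plane of prime order, the positive sign fails as well when $s=t=o(q^{3/2})$, by the Szemer\'edi-Trotter theorem of Lewko \cite{Lew} and Miao-Xie \cite{MX}.

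Equality in \eqref{eq: mixing} comes from sets with two intersection numbers, such as Baer subplanes and maximal arcs, and these require special fields and special sizes. Lund and Zhang \cite{LZ} discuss sharpness up to constant factors, with one of the two sizes prescribed. The case $q=2$, $s\sim t\sim m/2$ is essentially contained in Schmidt's work on Boolean functions \cite{Sch}. In Theorem~\ref{thm: main} the constant is sharp, both sizes are prescribed, and the field is arbitrary.

\subsection{Spectrum and isoperimetric constant}
An additive character of a finite ring is \emph{primitive} if its kernel contains no non-zero ideal. The ring is \emph{Frobenius} if it has such a character.

\begin{thm}\label{thm: spectrum}
Let $Q$ run over the non-zero Frobenius quotients of $R$. The non-zero eigenvalues of $\UM(R^n)$ are $\pm|R|^{n-1}$, $\pm |R|^{n-1}q^{-n/2}$ and $\pm|R|^{n-1}|Q|^{-(n-1)/2}$, where $Q=F$ is omitted if $q=2$. The non-zero eigenvalues of $\UM_0(R^n)$ are $\pm|R|^{n-2}(1-q^{1-n})/(1-q^{-1})$ and $\pm|R|^{n-2}|Q|^{1-n/2}$.
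\end{thm}

For a product of local rings, the reduced adjacency matrix is the tensor product of those of the factors. So Theorem~\ref{thm: spectrum} settles all finite rings. Valuation rings with $q$ odd are treated in \cite{Nica}, and partial information over general rings is obtained in \cite{KN}.

The isoperimetric constant of a graph is the least value of $e(U,U^c)/|U|$ over non-empty sets $U$ containing at most half of the vertices.

\begin{thm}\label{thm: iso}
As $q^n\to\infty$, and uniformly in $R$, we have
\begin{align*}
\iso\big(\UM_0(R^n)\big)&=\tfrac12\:|R|^{n-2}\Big(\frac{1-q^{1-n}}{1-q^{-1}}-(1+o(1))\:q^{1-n/2}\Big),\\
\iso\big(\UM(R^n)\big)&=\tfrac12\:|R|^{n-1}\big(1-(1+o(1))\:q^{-(n-1)/2}\big)\qquad\textrm{ for } q \textrm{ odd}.
\end{align*}
\end{thm}

Nica obtained exact values for $\UM_0$ with $n$ even and for $\UM$ with $n$ odd. For the opposite parities, \cite{Nica} has no upper bound for $\UM_0$, and its two bounds for $\UM$ differ by a factor $\sqrt q$ in the second term. Nagy \cite{Nagy} gives related partitions for planes of square order.

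We do not determine the exact isoperimetric constants for those parities, nor explicit values of $C$. When $q$ is bounded, we also leave open the extremes of $N_1$ for general sets of positive density.

\subsection{Method}
We first build two functions on a torus, with arbitrary means, whose Fourier coefficients have nearly proportional absolute values. We then transplant them to a finite field in such a way that the phases line up. Over a fixed field, this is done by Katz's equidistribution of Gauss sums; Schmidt \cite{Sch} had used Gauss sums with controlled phases for a similar purpose. Over large fields, it is done by means of Dirichlet characters on dilated intervals.

Flattening Fourier coefficients by quadratic phases goes back to Littlewood and Kahane \cite{Kah}. Two devices are adapted from OpenAI's construction of flat Littlewood polynomials \cite{OAI}: the cosine recursion in Proposition~\ref{prop: torus}, and the use of vectors orthogonal to a single frequency in Lemma~\ref{lem: seed}.

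\section{Eigenvalues of unimodular graphs over finite local rings}\label{sec: eigen}
Give $R^n$ the uniform probability measure. Let $\Pi$ be the projection onto the constants, and let
\begin{align*}
T_rf(a)=|R|^{1-n}\sum_{a\cdot b=r}f(b).
\end{align*}
Each non-trivial additive character of $R$ comes from a primitive character of exactly one Frobenius quotient $Q$. Fix a primitive character $\psi$ of each $Q$. The other primitive characters are $x\mapsto\psi(ux)$ with $u\in Q^\times$. Detecting $a\cdot b=r$ by characters, we get
\begin{align}\label{eq: T}
T_rf(a)=\Pi f+\sum_Q|Q|^{-n/2}\sum_{u\in Q^\times}\overline{\psi}(ur)\:\FF f_Q(ua).
\end{align}
Here $f_Q$ is the average of $f$ along the fibers of $R^n\to Q^n$, and $\FF$ is the unitary Fourier transform on $Q^n$ with kernel $\psi(a\cdot b)$.

\begin{proof}[Proof of Theorem~\ref{thm: spectrum}]
We compress $T_r$ to the functions supported on $U=R^{n,u}$. The indicator $1_U$ is an eigenvector, and it yields the trivial eigenvalues.

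Let $\soc\subseteq Q$ be the annihilator of the maximal ideal. It has $q$ elements. Let $V_Q$ consist of the functions $f$ on $Q^n$ such that both $f$ and $\FF f$ are supported on unimodular tuples. The condition on $\FF f$ says that $f$ sums to zero on each coset of $\soc^n$. We view $V_Q$ as a space of functions on $R^n$. It is spanned by combinations of characters $x\mapsto\psi(a\cdot x)$ with $a\in Q^{n,u}$, and such a character determines $Q$. Hence the spaces $V_Q$ are orthogonal to each other. They are also orthogonal to $1_U$.

Suppose that $f$ is supported on $U$ and orthogonal to both $1_U$ and $V_Q$. If $Q=F$ then $f_Q=0$. If $Q\neq F$ then $f_Q$ is $\soc^n$-invariant, so $\FF f_Q$ vanishes on unimodular tuples. In both cases, the $Q$-term of \eqref{eq: T} vanishes on $U$. Thus the compression of $T_r$ preserves each $V_Q$, and it is zero on the orthogonal complement of $1_U$ and the $V_Q$.

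For a character $\chi$ of $Q^\times$, let $V_Q^\chi\subseteq V_Q$ be defined by $f(ux)=\chi(u)f(x)$. On this space the compression equals
\begin{align}\label{eq: block}
|Q|^{-n/2}\:G_r(\chi)\:\FF,\qquad G_r(\chi)=\sum_{u\in Q^\times}\overline{\psi}(ur)\:\overline{\chi}(u),
\end{align}
and $\FF$ maps $V_Q^\chi$ isometrically onto $V_Q^{\overline\chi}$.

Take $r=1$. If $Q=F$, then $|G_1(\chi)|$ is $1$ for trivial $\chi$, and $\sqrt q$ otherwise. Let $Q\neq F$. If $\chi$ is trivial on $1+\soc$, then summing over cosets of $\soc$ gives $G_1(\chi)=0$. If it is not, then $G_c(\chi)=0$ for all non-units $c\in Q$, because $c\soc=0$. Parseval's identity then gives $|G_1(\chi)|=|Q|^{1/2}$. In this last case $V_Q^\chi$ is non-zero, as it contains every $\chi$-homogeneous function on $Q^{n,u}$. The reduced adjacency operator of $\UM(R^n)$ is $|R|^{n-1}T_1$, and the first list follows.

The reduced adjacency operator of $\UM_0(R^n)$ is the compression of $|R|^{n-1}T_0/|R^\times|$ to $R^\times$-invariant functions. Only the trivial $\chi$ occurs, with $G_0(\chi)=|Q^\times|$. The corresponding space is non-zero, since a coset of $\soc^n$ meets several $Q^\times$-orbits. As $|Q^\times|/|R^\times|=|Q|/|R|$, the second list follows.
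\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: upper}]
Let $W$ be the sum of the spaces $V_F^\chi$ with $\chi$ non-trivial. The operator $T_1-\Pi$ preserves $W$, where its norm is at most $q^{-(n-1)/2}$. On $W^\perp$ its norm is at most $q^{-n/2}$. Indeed, $|Q|^{-(n-1)/2}\leq q^{-n/2}$ for $Q\neq F$, and $T_1$ kills functions supported off $U$. On the span of $1$ and $1_U$, the operator is a difference of two rank-one projections, and the angle between them has sine $q^{-n/2}$.

The projection $P_Wf$ is obtained from $f_F$ by subtracting the mean on each $F^*$-orbit. Non-negative numbers satisfy $(\sum x_i)^2\geq\sum x_i^2$, so $\|P_Wf\|^2\leq\frac{q-2}{q-1}\|f\|^2$ for $f\geq0$. By Cauchy-Schwarz, for $f,g\geq 0$,
\begin{align*}
|\langle(T_1-\Pi)f,g\rangle|&\leq q^{-n/2}\|f\|\|g\|+\big(q^{-(n-1)/2}-q^{-n/2}\big)\|P_Wf\|\|P_Wg\|\\
&\leq c_q\:q^{-(n-1)/2}\|f\|\|g\|.
\end{align*}
Take $f=1_A$ and $g=1_B$, and multiply by $|R|^{2n-1}$.
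\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: all r}]
Units are covered by Theorem~\ref{thm: upper}, and $n=2$ is trivial. Let $r\in\mm$ and $n\geq3$. The compression of $T_r$ has eigenvalue $1-q^{1-n}\geq1-q^{-2}$ on $1_U$. By \eqref{eq: block}, its other singular values are at most $(1-q^{-1})q^{1-n/2}$. Since $\delta(A)\geq q^{2-n}$, we have $\delta(A\cap U)\geq(1-q^{-2})\delta(A)$, and likewise for $B$. So $\langle T_r1_{A\cap U},1_{B\cap U}\rangle>0$ as soon as $(1-q^{-2})^2>1-q^{-1}$, which holds for all $q\geq 2$.
\end{proof}

\section{Two polynomials on a torus}
Write $\T=\mathbb{R}/\Z$, $\ex(x)=\exp(2\pi \mathrm{i}x)$ and $\sigma(\alpha)=\sqrt{\alpha(1-\alpha)}$. Call $k\in\Z^l$ \emph{monic} if its last non-zero entry is $1$. Distinct monic vectors are never proportional.

\begin{lem}\label{lem: flat}
Let $a,b:\T^j\to[0,1]$ be measurable, and let $\e>0$. There are functions $u,v$ with $|u|=a$, $|v|=b$ and $\sum_k|\hat u(k)||\hat v(k)|\geq(1-\e)\|a\|_2\|b\|_2$.
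\end{lem}

\begin{proof}
The case $j=0$ is trivial. By approximation in $L^2$ and rescaling, we may assume that $a$ and $b$ have norm $1$ and are constant on the cubes of a grid. It suffices to find $u_N$ with $|u_N|=a$ and $|\hat u_N|-N^{-j/2}1_{[0,N)^j}\to0$ in $\ell^2$ as $N\to\infty$, for the same then applies to $b$.

Given intervals $I,J\subseteq[0,1]$, let $\phi$ be a quadratic polynomial whose derivative maps $I$ onto $J$, and put $w_N=1_I\:\ex(N\phi)$. Fresnel's integral gives $|\hat w_N(k)|\sim(|I|/(N|J|))^{1/2}$, uniformly for $k/N$ in compact subsets of the interior of $J$. These coefficients account for all of $\|w_N\|^2=|I|$ in the limit. Hence
\begin{align*}
|\hat w_N|-\big(|I|/(N|J|)\big)^{1/2}\:1_{NJ}\to0\quad\textrm{ in }\ell^2.
\end{align*}
Taking products, the same holds for boxes $I,J\subseteq[0,1]^j$, with $N^j|J|$ in the denominator.

Let $a_i>0$ be the value of $a$ on the cube $I_i$. Cut $[0,1]^j$ into slabs $J_i$ of volume $a_i^2|I_i|$. Then $u_N=\sum a_iw_{N,i}$ does the job, where $w_{N,i}$ is attached to $I_i$ and $J_i$.
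\end{proof}

\begin{prop}\label{prop: torus}
Let $\alpha,\beta\in(0,1)$ and $\e>0$. There are a finite set $\Lambda\subseteq\Z^l$ of monic vectors and trigonometric polynomials $X,Y:\T^l\to[0,1]$, with means $\alpha,\beta$ and frequencies in $\{0\}\cup\pm\Lambda$, such that
\begin{align*}
\sum_{k\neq0}|\hat X(k)||\hat Y(k)|\geq(1-\e)\:\sigma(\alpha)\sigma(\beta).
\end{align*}
\end{prop}

\begin{proof}
Let $c=\min\{\sigma(\alpha),\sigma(\beta)\}$, $V_0=1$ and $V_{j+1}=V_j-\frac12c^2V_j^2$, so that $V_j\to0$. Starting from $X_0=\alpha$ and $Y_0=\beta$, we construct $X_j,Y_j:\T^j\to[0,1]$ with
\begin{align*}
\int X_j(1-X_j)=\sigma(\alpha)^2\:V_j,\qquad\int Y_j(1-Y_j)=\sigma(\beta)^2\:V_j.
\end{align*}
As $\|X_j(1-X_j)\|_2\geq\sigma(\alpha)^2V_j$, there is a multiple $a\leq X_j(1-X_j)$ of $X_j(1-X_j)$ with $\|a\|_2=c\:\sigma(\alpha)V_j$. Define $b$ from $Y_j$ in the same way. Take $u,v$ from Lemma~\ref{lem: flat}, with $\e/2$ for $\e$, and set
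\begin{align*}
X_{j+1}(z,z')=X_j(z)+\mathrm{Re}\big(u(z)\ex(z')\big),\qquad Y_{j+1}(z,z')=Y_j(z)+\mathrm{Re}\big(v(z)\ex(z')\big).
\end{align*}
The values stay in $[0,1]$ and the means are unchanged. The integral of $X_j^2$ grows by $\frac12\|a\|_2^2$, as required, and similarly for $Y_j$. The new frequencies are $\pm(k,1)$. They add at least
\begin{align*}
\tfrac12(1-\e/2)\|a\|_2\|b\|_2=(1-\e/2)\:\sigma(\alpha)\sigma(\beta)\:(V_j-V_{j+1})
\end{align*}
to the sum in the statement. To finish, take $l$ large and pass to Fej\'er means of $X_l$ and $Y_l$.
\end{proof}

\section{Eisenstein sums over a fixed field}\label{sec: fixed}
From now on, counts such as $N_r$ and $e$ are extended bilinearly to functions, and $\Sigma f$ denotes the sum of the values of $f$.

Let $K/F$ be an extension of degree $n$. In a pair of dual bases, the dot product becomes $\Tr(xy)$. Expand real functions on $K^*$ in multiplicative characters, $f=\sum\hat f(\chi)\chi$. Then
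\begin{align*}
N_1(f,g)-\frac{q^{n-1}}{q^n-1}\:\Sigma f\:\Sigma g&=(q^n-1)\:q^{(n-1)/2}\:\EE(f,g),\\
\EE(f,g)&=q^{-(n-1)/2}\sum_{\chi\neq1}\hat f(\chi)\hat g(\chi)E(\chi),
\end{align*}
where $E(\chi)=\sum_{\Tr(x)=1}\chi(x)$ is the Eisenstein sum. Let $G(\chi)$ be the Gauss sum over $K$, and let $\chi\neq1$. Splitting $G(\chi)$ along the fibers of the trace, as in \cite{Nica}, shows the following for any $q$. If $\chi$ is non-trivial on $F^*$, then $E(\chi)$ is $G(\chi)$ divided by the Gauss sum of $\chi|_{F^*}$, and $|E(\chi)|=q^{(n-1)/2}$. Otherwise $E(\chi)=-G(\chi)/q$, and $|E(\chi)|=q^{n/2-1}$.

We use Katz's bound for hypergeometric sums \cite[\S8.2, Thm.8.4.2]{K90}, cf.\ \cite[Thm.9.5]{K88}. If $\omega_1,\dots,\omega_a$ and $\omega'_1,\dots,\omega'_b$ are disjoint lists of characters of $K^*$, with $a+b\geq1$, then for each $t\in K^*$
\begin{align}\label{eq: katz}
\Big|\frac{1}{|K^*|}\sum_\chi\chi(t)\prod_iG(\chi\omega_i)\prod_j\overline{G(\chi\omega_j')}\Big|\leq\max\{a,b\}\:|K|^{(a+b-1)/2}.
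\end{align}

\begin{prop}\label{prop: fixed}
Fix $F$, $\alpha,\beta\in(0,1)$, $\e>0$, and a sign. For all large $n$, there are $f,g:K^*\to[0,1]$ of each of the following kinds:
\begin{itemize}
\item[i)] $F^*$-invariant, with means $\alpha,\beta$, and $\pm\EE(f,g)\geq(1-\e)\:q^{-1/2}\sigma(\alpha)\sigma(\beta)$;
\item[ii)] with means $\frac{\alpha}{q-1},\frac{\beta}{q-1}$, and $\pm\EE(f,g)\geq(1-\e)\frac{c_q}{q-1}\:\sigma(\alpha)\sigma(\beta)-\alpha\beta$;
\item[iii)] if $q$ is odd, with both means $\frac12$, and $\pm\EE(f,g)\geq\frac14(1-\e)$.
\end{itemize}
\end{prop}

\begin{proof}
Take $X,Y,\Lambda$ from Proposition~\ref{prop: torus}, and a trigonometric polynomial $\Theta:\T\to[-1,1]$. Let $M$ bound all entries of the frequencies of $X,Y,\Theta$, and let $\chi_0$ be a faithful character of $K^*$. Write $\chi^k=\chi_1^{k_1}\cdots\chi_l^{k_l}$. We claim that, for large $n$, there are characters $\chi_1,\dots,\chi_l$, trivial on $F^*$, such that:
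\begin{itemize}
\item the characters $\chi_0^j\chi^k$ with $|j|,|k_i|\leq M$ are distinct;
\item the arguments of $E(\chi_0^j\chi^k)$, for $|j|\leq M$ and $k\in\Lambda$, are as close as we please to any prescribed values.
\end{itemize}

Choose the $\chi_i$ in succession. The conditions on arguments at stage $i$ concern $E(\chi_i\omega)$, for boundedly many distinct characters $\omega$ that have already been determined. Summing \eqref{eq: katz} over $t\in F^*$ restricts the average to the characters $\chi$ trivial on $F^*$, at the cost of a factor $q-1$. By Weyl's criterion, the tuples $(G(\chi\omega)/\sqrt{|K|})_\omega$ then become equidistributed in a product of circles as $n\to\infty$, uniformly in the $\omega$'s. The ratio $E(\chi\omega)/G(\chi\omega)$ does not depend on $\chi$, as long as $\chi\omega\neq 1$. So a positive proportion of the $\chi$ give the desired arguments. Only boundedly many violate distinctness, since $K^*$ is cyclic. This proves the claim.

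View $\chi_0$ and $(\chi_1,\dots,\chi_l)$ as maps to $\T$ and $\T^l$, and let $\theta,\xi,\eta$ be the pullbacks of $\Theta,X,Y$ to $K^*$. Put $f_0=\theta\:(\xi-\alpha)$ and $g_0=\theta\:(\eta-\beta)$. These have mean zero, and
\begin{align*}
\EE(f_0,g_0)=2\:\mathrm{Re}\sum_{j}\sum_{k\in\Lambda}\hat\Theta(j)^2\hat X(k)\hat Y(k)\:q^{-(n-1)/2}E(\chi_0^j\chi^k).
\end{align*}
Aligning the arguments, we can make $\pm\EE(f_0,g_0)$ exceed $(1-2\e)\:w(\Theta)\:\sigma(\alpha)\sigma(\beta)$, where
\begin{align*}
w(\Theta)=\sum_{q-1\:\nmid\: j}|\hat\Theta(j)|^2+q^{-1/2}\sum_{q-1\:\mid\: j}|\hat\Theta(j)|^2.
\end{align*}

For i), take $\Theta=1$, $f=\xi$ and $g=\eta$. For ii), let $\Theta$ be a Fej\'er mean of the indicator of $[0,\frac1{q-1})$, so that $w(\Theta)$ is close to $c_q/(q-1)$. Take $f=f_0+\alpha\theta$ and $g=g_0+\beta\theta$. The characters occurring in $\theta$ do not occur in $f_0$ or $g_0$, and $|\EE(\theta,\theta)|\leq1$. For iii), let $\alpha=\beta=\frac12$ and let $\Theta$ be a Fej\'er mean of $(-1)^{\lfloor(q-1)z\rfloor}$, so that $w(\Theta)$ is close to $1$. Take $f=\frac12+f_0$ and $g=\frac12+g_0$. Finally, rename $\e$.
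\end{proof}

\section{Affine incidences over large fields}\label{sec: large}
Let $h\geq1$. A point $(x,y)\in F^h\times F$ and a hyperplane $(a,b)\in F^h\times F$ are incident if $y+b=a\cdot x$. Fix a non-trivial additive character $\psi$ of $F$, and expand real functions as $f(x,y)=\sum_\kappa f_\kappa(x)\psi(\kappa y)$. The weighted number of incidences is $q^{-1}\Sigma f\:\Sigma g+q^{h/2+1}D(f,g)$, where
\begin{align*}
D(f,g)=q^{-h/2}\sum_{\kappa\neq0}\sum_{x,a}f_\kappa(x)\:g_\kappa(a)\:\psi(\kappa\:a\cdot x).
\end{align*}

Fix $\alpha,\beta\in(0,1)$. For $I,I'\subseteq F^h$, consider functions $f:I\times F\to[0,1]$ and $g:I'\times F\to[0,1]$, extended by zero, with mean $\alpha$, respectively $\beta$, on each fiber $\{x\}\times F$ of their domain. Let $\Delta(I,I')$ be the maximum of $D(f,g)/(\sigma(\alpha)\sigma(\beta))$ over all such pairs. Parseval's identity gives $\Delta(I,I')\leq\sqrt{|I||I'|}$.

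We work with sequences of fields $F=\OO/(P)$, with $q\to\infty$, of one of two types.
\begin{itemize}
\item[(I)] $\OO=\Z$ and $P=q$ is prime. For an integer $L\leq q$, let $[L]=\{0,\dots,L-1\}$.
\item[(II)] $\OO=\mathbb{F}_p[T]$ with $p$ fixed, and $P$ is monic irreducible. For a power $L\leq q$ of $p$, let $[L]$ be the set of polynomials of degree less than $\log_pL$.
\end{itemize}

\begin{prop}\label{prop: cubes}
Fix $h,\alpha,\beta$. If $LL'/q\to\infty$, then $\Delta([L]^h,[L']^h)\sim(LL')^{h/2}$.
\end{prop}

This is the main technical step, and we postpone its proof to Section~\ref{sec: technical}.

\begin{cor}\label{cor: affine}
Consider a sequence of arbitrary finite fields with $q\to\infty$, of dimensions $h\geq1$, and of numbers $\delta_1,\delta_2\in(0,\frac23]$ with $\delta_1\delta_2\:q^h\to\infty$. Fix $\e>0$ and a sign. Along a subsequence, there are $f,g:F^h\times F\to[0,1]$, with means asymptotic to $\delta_1,\delta_2$, such that $\pm D(f,g)\geq(1-2\e)\:q^h\sigma(\delta_1)\sigma(\delta_2)$.
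\end{cor}

\begin{proof}
Define the \emph{quality} of $(f,g)$ as $q^{-h}D(f,g)$ divided by the geometric mean of the two means. If $f$ and $g$ depend on their last variable only through its trace to the prime field, then only $\kappa\in\mathbb{F}_p$ contribute. The quality is then that of the corresponding pair on $\mathbb{F}_p^{h\log_pq}\times\mathbb{F}_p$. So, passing to a subsequence, we may assume that the fields are of type (I) or (II), and that $\delta_1,\delta_2$ converge.

Two operations raise the dimension and preserve the quality:
\begin{align*}
&f'(x,u,y)=f(x,y)\:1_{u=0}, && g'(a,u',b)=g(a,b);\\
&f'(x,u,v,y)=f(x,y-uv), && g'(a,u',v',b)=g(a,b-u'v').
\end{align*}
The first raises $h$ by $1$ and divides the mean of $f$ by $q$; the roles of $f$ and $g$ may be swapped. The second raises $h$ by $2$ and keeps the means. It preserves the quality because $\sum_{u,v}\psi(\kappa(uu'+vv'-uv))=q\:\psi(\kappa u'v')$.

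Put $\eta_i=\delta_i/\e$ if $\delta_i\to0$, and $\eta_i=1$ otherwise. As long as $h\geq5$, do the following. If some $\eta_i\leq1/q$, multiply it by $q$ and lower $h$ by $1$; if not, lower $h$ by $2$. The first move keeps $\eta_1\eta_2q^h$ unchanged, and the second leaves it at least $q$. We end with $\eta_1',\eta_2'\leq1$ and $h'\leq4$ satisfying $\eta_1'\eta_2'q^{h'}\to\infty$. We may assume that $h'$ is constant.

Let $L,L'$ be the least admissible values with $(L/q)^{h'}\geq\eta_1'$ and $(L'/q)^{h'}\geq\eta_2'$. Then $LL'/q\to\infty$. Along a subsequence, the limit
\begin{align*}
\alpha=\lim\:\frac{\delta_1}{\eta_1}\cdot\frac{\eta_1'}{(L/q)^{h'}}
\end{align*}
exists and is positive. It is at most $\e$ if $\delta_1\to0$, and it equals $\lim\delta_1$ otherwise. Define $\beta$ similarly. Proposition~\ref{prop: cubes} gives pairs in dimension $h'$ whose quality tends to $\sqrt{(1-\alpha)(1-\beta)}$. The two operations bring them back to dimension $h$, with means asymptotic to $\delta_1,\delta_2$.

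For the negative sign, apply Proposition~\ref{prop: cubes} with $1-\beta$ in place of $\beta$, and replace $g$ by $1-g$ on $[L']^{h'}\times F$.
\end{proof}

\section{Applications}
Two observations will be used throughout. Firstly, it suffices to construct $[0,1]$-valued functions rather than sets. Indeed, our counts are bilinear, and for an integer $s$ the extreme points of $\{0\leq f\leq1,\ \Sigma f=s\}$ are indicator functions. Secondly, we may alter such an $f$ by $o(\Sigma f)$ in $\ell^1$, since this alters it by $o(\sqrt{\Sigma f})$ in $\ell^2$. By the operator bounds of Section~\ref{sec: eigen}, the effect on the deviation is negligible. In particular, sizes need only be correct asymptotically.

Each theorem is proved by taking a sequence of purported counterexamples, with $C\to\infty$, and constructing the required functions along a subsequence. We may assume that either $q\to\infty$ or $q$ is constant, and that all densities converge.

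\subsection{Edge counting}
For constant $q$, we use the following \emph{inflation} of a pair $f,g$ on $F^{n_0}$. Let $n=n_0+i+j$, and for $u\in F^i$, $v\in F^j$ put
\begin{align*}
f'(x,u,v)=f(x)\:1_{u=0},\qquad g'(x,u,v)=g(x)\:1_{v=0}.
\end{align*}
The means get divided by $q^i$ and $q^j$. Both $N_r(f,g)-q^{-1}\Sigma f\:\Sigma g$ and $q^{n/2}\sqrt{\Sigma f\:\Sigma g}$ get multiplied by $q^{i+j}$, so their ratio is unchanged.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Complementing a set changes the sign of the deviation, so we may assume that $s,t\leq m/2$. We have $st/q^n\to\infty$. Since $|d/m-1/q|\leq1/(qm)$, we may replace $d/m$ by $1/q$.

\emph{Case 1:} $q\to\infty$. Let $h=n-2$. The points $[x,y,1]$ and the hyperplanes $[a,-1,-b]$ form the affine configuration of Section~\ref{sec: large}, and $m\sim q^{h+1}$. Apply Corollary~\ref{cor: affine} with $\delta_1=s/q^{h+1}$ and $\delta_2=t/q^{h+1}$, noting that $\delta_1\delta_2q^h=st/q^n$. The resulting deviation is at least $(1-2\e-o(1))\:q^{h/2}\sqrt{s^*t^*}$, with the required sign.

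\emph{Case 2:} $q$ is constant. Choose $i,j\geq0$ so that, along a subsequence, $q^is/m\to\alpha$ and $q^jt/m\to\beta$. Here $i=0$ if $s/m$ has a positive limit, and $\alpha\in[\e/q,\e]$ otherwise; likewise for $j$ and $\beta$. Then $n_0=n-i-j\to\infty$. Apply part i) of Proposition~\ref{prop: fixed} in dimension $n_0$, with the opposite sign, and inflate. We get $F^*$-invariant functions on $F^n$, vanishing at $0$, with
\begin{align*}
\mp\big(N_1(f,g)-q^{-1}\Sigma f\:\Sigma g\big)\geq(1-\e-o(1))\:q^{n/2-1}\sqrt{(1-\alpha)(1-\beta)\:\Sigma f\:\Sigma g}.
\end{align*}
Invariance gives $N_0+(q-1)N_1=\Sigma f\:\Sigma g$, so the deviation of $N_0$ is $-(q-1)$ times that of $N_1$. Passing to projective space divides $N_0$ and $\Sigma f\:\Sigma g$ by $(q-1)^2$. This yields the claim, with $O(\e)$ in place of $\e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: lower}]
Pulling functions back along $R^n\to F^n$ preserves their means and multiplies $N_1$ by $|\mm|^{2n-1}$. So it suffices to work over $F$, with prescribed means $\delta_1,\delta_2\to0$ satisfying $\delta_1\delta_2\:q^{n-1}\to\infty$.

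If $q$ is constant, arrange that $q^i\delta_1\to\alpha/(q-1)$ and $q^j\delta_2\to\beta/(q-1)$, with $\alpha,\beta\in[\e/q^2,\e/q]$. Apply part ii) of Proposition~\ref{prop: fixed} in dimension $n-i-j\to\infty$, and inflate. The term $\alpha\beta$ costs a relative error $O(\e)$.

If $q\to\infty$, then $c_q\to1$. We show, assuming only $\delta_1,\delta_2\leq\frac12$ and $\delta_1\delta_2\:q^{n-1}\to\infty$, that one can achieve
\begin{align}\label{eq: dense}
\pm\big(N_1(f,g)-q^{-1}\Sigma f\:\Sigma g\big)\geq(1-o(1))\:q^{(3n-1)/2}\:\sigma(\delta_1)\sigma(\delta_2).
\end{align}
Apply Theorem~\ref{thm: main} to $\UM_0(F^{n+1})$, with sizes $\lceil\delta_iq^n\rceil$. Move the two sets by a random projective transformation. On average, at most a proportion $1/q$ of the points fail to have the form $[a,1]$, and at most a proportion $1/q$ of the hyperplanes fail to have the form $[b,-1]$. Fix a transformation for which both proportions are at most $3/q$, and discard the exceptions. For what remains, incidence means $a\cdot b=1$.
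\end{proof}

\subsection{Isoperimetric constant}
\begin{proof}[Proof of Theorem~\ref{thm: iso}]
For either graph, let $m$, $d$ and $\alpha_2$ be the half-size, the degree and the largest non-trivial eigenvalue. By Theorem~\ref{thm: spectrum}, the claim is that $\iso=\frac12(d-(1+o(1))\alpha_2)$. The lower bound $\frac12(d-\alpha_2)$ is the Alon-Milman inequality \cite{AM}.

The ratio $\alpha_2/d$ is the same over $R$ as over $F$. Pulling a partition back from $F$ to $R$ preserves $e(U,U^c)/(d\:|U|)$. So, for the upper bound, we may take $R=F$. There are sets $A,B$ on the two sides, with $|A|=\lfloor m/2\rfloor$ and $|B|=\lceil m/2\rceil$, such that
\begin{align*}
e(A,B)\geq\tfrac14\:m\:\big(d+(1-o(1))\alpha_2\big).
\end{align*}
For $\UM_0$ this is Theorem~\ref{thm: main}. For $\UM$ it follows from \eqref{eq: dense} if $q\to\infty$, and from part iii) of Proposition~\ref{prop: fixed} if $q$ is constant. Now $U=A\cup B$ has $m$ vertices, and $e(U,U^c)=dm-2\:e(A,B)$.
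\end{proof}

\section{Proof of Proposition~\ref{prop: cubes}}\label{sec: technical}
We first show that the upper bound for $\Delta$ is nearly attained on certain unions of dilated cubes. We then pack such unions into a large cube.

\begin{lem}\label{lem: delta}
The quantity $\Delta(I,I')$ is non-decreasing in each set. It is unchanged when either set is translated, or multiplied by an element of $F^*$. For disjoint unions, $\Delta(\bigsqcup I_c,\bigsqcup I'_c)\geq\sum\Delta(I_c,I_c')$.
\end{lem}

\begin{proof}
For monotonicity, extend $f$ and $g$ by the constants $\alpha$ and $\beta$. For invariance, use the pairs $f(x-x_0,y)$, $g(a,b-a\cdot x_0)$ and $f(x/c,y/c)$, $g(a,b/c)$, and their symmetric versions. For the last assertion, add up the pairs $f_c(x,y+y_c)$, $g_c(a,b-y_c)$, where $f_c,g_c$ are optimal and the $y_c\in F$ are independent and uniformly random. The diagonal terms of $D$ are unaffected, and the cross terms have mean zero.
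\end{proof}

Fix $\e>0$, and take $X,Y,\Lambda$ from Proposition~\ref{prop: torus}. Enlarging $l$ and $\Lambda$, we may assume that $|\Lambda|\geq2$. Since the vectors of $\Lambda$ are monic, there is $v\in\Z^l$ with $k\cdot v>0$ for all $k\in\Lambda$.

For non-zero $M\in\OO$, let $|M|$ be the size of $\OO/(M)$. In type (I), put $\psi_M(x)=\ex(x/M)$. In type (II), put $\psi_M(x)=\ex(c/p)$, where $c$ is the coefficient of $T^{-1}$ in the expansion of $x/M$ in powers of $1/T$. We take $\psi=\psi_P$. For $M$ prime to $P$, and with bars denoting modular inverses,
\begin{align}\label{eq: reciprocity}
\psi(-x\overline M)=\psi_M(x\overline P)\:\psi_{MP}(-x).
\end{align}
Until the last step of the proof, we assume that
\begin{align}\label{eq: star}
\rho:=LL'/q\to\infty,\qquad\sqrt\rho\:(L+L')/q\to0.
\end{align}
In particular, $L$ and $L'$ tend to infinity and are $o(q)$. Primes of $\OO$ are taken positive, respectively monic.

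\begin{lem}\label{lem: seed}
Let $\e_1>0$. There are distinct primes $P_k\in\OO$, for $k\in\Lambda$, with $|P_k|>1/\e_1$, and an integer $w\geq0$, with the following property. Put $M_k=\prod_{k'\neq k}P_{k'}$, $J=wL+[L]$ and $J'=wL'+[L']$; in type (II), $w=0$. Far enough along any sequence satisfying \eqref{eq: star}, there are $\nu\in F^*$ and maps $z:J\to\T^l$, $z':J'\to\T^l$ such that, for all $k\in\Lambda$, the sum
\begin{align*}
S_k=\sum_{x\in J,\:a\in J'}\ex\big(k\cdot z(x)+k\cdot z'(a)\big)\:\psi\Big(\frac{xa}{\nu M_k}\Big)
\end{align*}
satisfies $|S_k|\geq(1-\e_1)\sqrt{qLL'}$.
\end{lem}

\begin{proof}
For each $k\in\Lambda$, choose $v_k\in\Z^l$ orthogonal to $k$ and to no other member of $\Lambda$. Given the primes $P_k$, let $\phi_k:\OO\to\T$ be such that $\ex(\phi_k)$ is a faithful character modulo $P_k$ on the elements prime to $P_k$. Put $\phi=\sum_k\phi_kv_k$. If the primes are large, then $\ex(k\cdot\phi)$ agrees, on the elements prime to $M_k$, with a primitive Dirichlet character $\chi_k$ of conductor $M_k$.

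We may replace $\ex(k\cdot\phi)$ by $\chi_k$ in $S_k$. By Parseval, this changes $S_k$ by $O((\sum1/|P_k|)^{1/2})\sqrt{qLL'}$, which is as small as we like when the primes are large. We also recall that, for a primitive character $\chi$ modulo $M$,
\begin{align}\label{eq: gauss}
\Big|\sum_{x,a\bmod M}\chi(xa)\:\psi_M(xa\overline P)\Big|=\varphi(M)\:|M|^{1/2},
\end{align}
where $\varphi$ is Euler's function.

\emph{Type} (II). Take the $P_k$ of one large degree. Let $P_0$ be a prime with $|P_0M_k|=\rho$, and define $\phi_0$ accordingly. Put $\nu=-P_0$, and let $z$ and $z'$ both be given by $\phi+\phi_0v$. As above, we may replace $\ex(k\cdot z)$ by a primitive character modulo $M=P_0M_k$. Apply \eqref{eq: reciprocity}. The factor $\psi_{MP}(-xa)$ equals $1$, because $\deg xa\leq\deg MP-2$. As $L,L'\geq|M|$, both $x$ and $a$ are uniformly distributed modulo $M$. By \eqref{eq: gauss} and $LL'=q|M|$, the sum has absolute value $(\varphi(M)/|M|)\sqrt{qLL'}$, and $\varphi(M)/|M|$ is close to $1$.

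\emph{Type} (I). Take $w$ large, and then $N$ large. By the prime number theorem, we can choose distinct primes $P_k$ with $P_k/(N\:k\cdot v)$ as close to $1$ as we please. Put $\nu=-1$, $\theta=Nw(w+1)/\prod P_k$, and
\begin{align*}
z(x)=\phi(x)+\rho\:\theta\log(x/L)\:v,\qquad z'(a)=\phi(a)+\rho\:\theta\log(a/L')\:v.
\end{align*}
The numbers $s_k=\theta M_k\:(k\cdot v)$ are all close to $w(w+1)$; this is the purpose of the primes $P_k$. By \eqref{eq: reciprocity}, with $u=x/L$ and $u'=a/L'$, the summand becomes
\begin{align*}
\chi_k(xa)\:\psi_{M_k}(xa\overline P)\:H(uu'),\qquad H(s)=\ex\big(\rho\:(s_k\log s-s)/M_k\big).
\end{align*}
On each pair of residue classes modulo $M_k$ we have a Riemann sum for $H(uu')$ over $[w,w+1]^2$. Its error is $O(\rho/L+\rho/L')$, which is $o(\rho^{-1/2})$ by \eqref{eq: star}. The integral equals $\int\Phi(s)H(s)\:ds$, where $\Phi(s)=\int du/u$, taken over those $u$ for which both $u$ and $s/u$ lie in $[w,w+1]$. The function $\Phi$ is Lipschitz, and $\Phi(w(w+1))=\log(1+1/w)$. By stationary phase at $s=s_k$, the integral has absolute value $(1+o(1))\:\Phi(s_k)\sqrt{s_kM_k/\rho}$. Together with \eqref{eq: gauss}, this shows that the sum has absolute value
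\begin{align*}
(1+o(1))\:\frac{\varphi(M_k)}{M_k}\:\Phi(s_k)\sqrt{s_k}\:\sqrt{qLL'}.
\end{align*}
For large $w$ and $N$, both $\varphi(M_k)/M_k$ and $\Phi(s_k)\sqrt{s_k}$ are close to $1$.
\end{proof}

Let $\lambda=v$ in type (I), and $\lambda=(1,T,\dots,T^{l-1})$ in type (II). For $k\in\Lambda$, the element $\kappa_k=k\cdot\lambda$ of $\OO$ is positive, respectively monic. Fix an integer $W\geq1/\e$, and let $\Gamma=\{0,\dots,W-1\}^\Lambda$. We apply Lemma~\ref{lem: seed} with $\e_1$ very small in terms of $\e,h,\Gamma$ and the $\kappa_k$. In particular, no $P_k$ divides any $\kappa_{k'}$. For $\mu\in\{0,\dots,W\}^\Lambda$, put
\begin{align*}
\gamma_\mu=\prod_{k\in\Lambda}(\kappa_kM_k)^{\mu_k}.
\end{align*}

\begin{lem}\label{lem: cluster}
Far enough along any sequence satisfying \eqref{eq: star},
\begin{align*}
\Delta\Big(\bigcup_{\mu\in\Gamma}\gamma_\mu J^h,\ \bigcup_{\mu\in\Gamma}\gamma_\mu J'^h\Big)\geq(1-4\e)\:|\Gamma|\:(LL')^{h/2}.
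\end{align*}
\end{lem}

\begin{proof}
Put $I_\mu=\gamma_\mu J^h$ and $I_\mu'=(\nu\gamma_\mu)^{-1}J'^h$, and let $I,I'$ be their unions over $\mu\in\Gamma$. The set $I'$ is a dilate of the second set in the statement, so it suffices to bound $\Delta(I,I')$.

These blocks are nearly disjoint. The exponent of $P_k$ in $\gamma_\mu$ is $\sum_{k'\neq k}\mu_{k'}$, and these exponents determine $\mu$. An equation $\gamma_\mu x=\gamma_{\mu'}x'$ in $F$, with $x,x'\in J$, holds in $\OO$ because $L=o(q)$. If $\mu\neq\mu'$, it forces some fixed $P_k$ to divide a fixed one of $x,x'$. Hence $|I_\mu\cap I_{\mu'}|\leq2\e_1L^h$, and likewise $|I'_\mu\cap I'_{\mu'}|\leq2\e_1L'^h$.

Extend $z$ and $z'$ to $J^h$ and $J'^h$ by summing over the coordinates. For each $k\in\Lambda$, choose $\tau_k\in\T^l$ so that $\zeta_k=\ex(k\cdot\tau_k)\:(S_k/|S_k|)^h$ satisfies $\hat X(k)\hat Y(k)\zeta_k\geq0$. On $I_\mu$ and $I'_\mu$ respectively, define
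\begin{align*}
Z_\mu(x)=z(x/\gamma_\mu)-\sum_k\mu_k\tau_k,\qquad Z'_\mu(a)=z'(\nu\gamma_\mu a)+\sum_k\mu_k\tau_k.
\end{align*}
Define $Z$ on $I$ and $Z'$ on $I'$ by assigning each point to one of the blocks containing it.

Fix $k\in\Lambda$, and let $\mu^+$ be $\mu$ with its $k$-th entry raised by $1$. Consider the vectors
\begin{align*}
u_\mu=L^{-h/2}\:\ex(k\cdot Z_\mu)\:1_{I_\mu},\qquad u'_\mu=L'^{-h/2}\:\ex(k\cdot Z'_\mu)\:1_{I'_\mu},
\end{align*}
which have norm $1$ in $\ell^2(F^h)$. Let $\FF$ be the unitary operator with kernel $q^{-h/2}\psi(\kappa_k\:a\cdot x)$. Since $\gamma_{\mu^+}=\kappa_kM_k\gamma_\mu$, we have
\begin{align*}
\sum_a\FF u_\mu(a)\:u'_{\mu^+}(a)=\zeta_k\:\big(|S_k|/\sqrt{qLL'}\big)^h.
\end{align*}
By Lemma~\ref{lem: seed}, it follows that $\|\FF u_\mu-\zeta_k\overline{u'_{\mu^+}}\|\leq\sqrt{2h\e_1}$. The vectors $u'_\mu$ are orthogonal up to $2\e_1$. Also, $\sum_{\Gamma}u_\mu$ differs from $L^{-h/2}\ex(k\cdot Z)1_I$ by $O(|\Gamma|^2\sqrt{\e_1})$ in $\ell^2$, and similarly for the primed vectors. Finally, $\mu^+\in\Gamma$ for a proportion $1-1/W$ of the $\mu\in\Gamma$. For $\e_1$ small enough, we conclude that
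\begin{align}\label{eq: aligned}
q^{-h/2}\sum_{x\in I,\:a\in I'}\ex\big(k\cdot Z(x)+k\cdot Z'(a)\big)\:\psi(\kappa_k\:a\cdot x)=(\zeta_k+\xi_k)\:|\Gamma|\:(LL')^{h/2},\quad|\xi_k|\leq2\e.
\end{align}

Define $\omega:F\to\T^l$ by $\ex(\omega_i(y))=\psi(\lambda_iy)$, so that $\ex(k\cdot\omega(y))=\psi(\kappa_ky)$. For $z_0\in\T^l$, put
\begin{align*}
f(x,y)=X\big(Z(x)+z_0+\omega(y)\big),\qquad g(a,b)=Y\big(Z'(a)-z_0+\omega(b)\big).
\end{align*}
As $\kappa_k\neq0$ in $F$, the means on the fibers are $\alpha$ and $\beta$. Averaging $D(f,g)$ over $z_0$ removes the terms that involve two different frequencies. By \eqref{eq: aligned}, the average is
\begin{align*}
2\:\mathrm{Re}\sum_{k\in\Lambda}\hat X(k)\hat Y(k)\:(\zeta_k+\xi_k)\:|\Gamma|\:(LL')^{h/2}\geq(1-2\e)(1-\e)\:\sigma(\alpha)\sigma(\beta)\:|\Gamma|\:(LL')^{h/2}.
\end{align*}
Some $z_0$ does at least as well as the average.
\end{proof}

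\begin{proof}[Proof of Proposition~\ref{prop: cubes}]
Fix $\OO$. Let $\eta\in[0,1]$ be the infimum, over all sequences with $LL'/q\to\infty$, of the lower limit of $\Delta([L]^h,[L']^h)/(LL')^{h/2}$. We have to show that $\eta=1$.

Start with a sequence satisfying \eqref{eq: star}. The two unions in Lemma~\ref{lem: cluster} lie in $[CL]^h$ and $[CL']^h$, for a constant $C$ that does not depend on the sequence. In type (II), we take $C$ to be a power of $p$. We may assume that $c=|\Gamma|/C^h$ is less than $1$.

Let $\gamma\in\OO$ be a common multiple of the $\gamma_\mu$. Choose admissible $L_2\sim\delta L$ and $L_2'\sim\delta L'$, where $\delta\asymp\rho^{-1/3}$. Then $\delta\to0$ and $L_2L_2'/q\to\infty$. Tile all but a proportion $o(1)$ of $[CL]^h$ by translates of $\gamma[L_2]^h$. The tiles that meet a given block $\gamma_\mu J^h$ have total size at most $(1+o(1))L^h$. Indeed, in type (II) the block is a union of tiles. In type (I), each side of a tile lies in a single class modulo $\gamma_\mu$ and has diameter $o(L)$.

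So at least $(1-c-o(1))\:(C/\delta)^h$ tiles avoid all the blocks. The same holds in $[CL']^h$. Pair off these tiles. Lemmas~\ref{lem: delta} and~\ref{lem: cluster}, together with the definition of $\eta$, give
\begin{align}\label{eq: bootstrap}
\liminf\:\frac{\Delta([CL]^h,[CL']^h)}{(C^2LL')^{h/2}}\geq c\:(1-4\e)+(1-c)\:\eta.
\end{align}

Now take any sequence with $\rho_0=L_0L_0'/q\to\infty$. Choose admissible $L\sim\delta_0L_0$ and $L'\sim\delta_0L_0'$, where $\delta_0\asymp\rho_0^{-1/3}$; this is possible because $L_0,L_0'\geq\rho_0$. Then $\rho\asymp\rho_0^{1/3}$ and $(L+L')/q=O(\rho_0^{-1/3})$, so \eqref{eq: star} holds. The cubes $[L_0]^h$ and $[L_0']^h$ contain $(1-o(1))(C\delta_0)^{-h}$ disjoint translates of $[CL]^h$ and $[CL']^h$ respectively. By Lemma~\ref{lem: delta}, the lower bound in \eqref{eq: bootstrap} carries over to the sequence $(L_0,L_0')$.

Therefore $\eta\geq c\:(1-4\e)+(1-c)\:\eta$. As $c>0$, this means that $\eta\geq1-4\e$, and $\e$ was arbitrary.
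\end{proof}

\end{document}
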